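# Axial superfluidity and suppression of the vortex lattice in rotating SU(2) Bose-Einstein condensates: rigorous bounds at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a rotating single-component superfluid, phase coherence along the rotation axis normally comes with a sharp vortex lattice. For a two-component condensate with SU(2) symmetry, simulations by Galteland, Babaev, and Sudbø found axial coherence with no lattice in thermal averages. Here we prove a quantitative form of this coexistence for the same model, in the limit of small vortex density $f$ and uniformly in the lateral size. The axial helicity modulus, defined by a twist of $\pi$, is positive whenever $(fL_z+1.517)T<0.988\rho$, where $L_z$ is the height and $\rho\geq1$ the density. The vorticity, averaged only over the global spin orientation, has hexagonal Bragg amplitudes of at most $0.169+3.67T/\rho$, against unity for a lattice of point vortices. For infinite width the same bound holds for each component without any such average. Both bounds improve on cooling, so the coexistence is not confined to intermediate temperatures.

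## I. Introduction

Multicomponent Bose-Einstein condensates can carry rotation through smooth spin textures as well as through vortex lines. This loosens the link between superfluidity and the spatial order of vortices.

For one component, that link has long been debated. Nelson argued that a line liquid stays disentangled in a sufficiently thin sample [1]. Simulations reported axial coherence in the vortex liquid [2], while later ones found that in thick samples it is lost at melting [3].

For two components, the ground states include hexagonal, square, stripe, and honeycomb patterns [4,5]. At the SU(2) point, Kasamatsu and Sakashita showed that the last two are the same texture in different spin orientations [6]. Rabaglia, Barnett, and Turner described the smooth vorticity of related spinor ground states [7]. These works concern zero temperature.

Galteland, Babaev, and Sudbø [8] included thermal fluctuations in three dimensions. Their main finding was an SU(2) state with a finite axial helicity modulus and no lattice in thermal averages. The evidence is numerical, at $f=1/64$ and with typical size $64^3$. It leaves open whether the coherence survives in larger systems, and how much vortex order the averaging removes.

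In this paper we derive explicit bounds on both properties, for systems of any width whose height diverges as $1/f$. We know of no earlier proof of either property in this model. No assumption is made about the arrangement of the vortices.

Our tools are Gaussian domination [9,10] and the reflection proof of the diamagnetic inequality [11]. Rotation spoils the usual infrared bound in the transverse directions. We show that the loss is at most the free energy of rotation, which SU(2) symmetry makes very small. Reflection positivity has also been used to bound correlations by twisted partition functions [12]. We need a different inequality, which gives a twist free energy proportional to the cross section.

Section II defines the model, and Sec. III states the basic inequalities. The results follow in Sec. IV, and Sec. V expresses them in physical units. Longer proofs are in the Appendixes.

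## II. Model and definitions

### A. Lattice model

Take a periodic $L\times L\times L_z$ lattice with even sides and volume $V$. Each site carries a spinor $\Psi=(\psi_1,\psi_2)\in\mathbb C^2$ with flat measure. The SU(2) Hamiltonian of Ref. [8] is

$$
H_A=-\sum_{b}\mathrm{Re}\,\Psi_{\mathbf r}^\dagger U_b\Psi_{\mathbf r'}+\eta\sum_{\mathbf r}\left(|\Psi_{\mathbf r}|^2-1\right)^2 ,\tag{1}
$$

where $b=(\mathbf r,\mathbf r')$ runs over bonds and $U_b=e^{-iA_b}$. We allow $0<\eta\leq\infty$, with $\eta=\infty$ meaning $|\Psi|=1$.

The vector potential is $\mathbf A=(0,Bx,\phi/L_z)$, with $B=2\pi f$ and $fL$ a positive integer. The angle $\phi$ twists both phases along the axis, and is zero unless stated otherwise. The partition function and free energy at $T=1/\beta$ are $Z(\phi)$ and $F(\phi)$.

We write $D_b\Psi=U_b\Psi_{\mathbf r'}-\Psi_{\mathbf r}$ and $K=D^\dagger D=K_\perp+K_z$. Then $H_A$ equals $\frac12(\Psi,K\Psi)$ plus on-site terms. Operators and traces refer to the site index only.

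### B. Reference quantities

Let $Z_0(t)$ be the partition function at $\mathbf A=0$ with $-t\sum|\Psi|^2$ added to the energy. Put $Z_0=Z_0(0)=e^{-\beta F_0}$ and

$$
g(t)=\frac TV\ln\frac{Z_0(t)}{Z_0}.\tag{2}
$$

We work at points where the infinite-volume limit of this convex function is differentiable at $t=0$. Its slope $\rho$ is the density of the nonrotating system, and $g(t)=\rho t+o(t)$ as $t\to0$ and the sides diverge.

For $\eta=\infty$ this always holds, with $\rho=1$. For finite $\eta$, changing $t$ and rescaling $\Psi$ moves the system along a curve $\eta T=\text{const}$. Convexity leaves at most countably many exceptions on each curve. In all cases $\rho\geq1$ (Appendix A).

With $\epsilon_{\mathbf k}=\sum_\mu(2-2\cos k_\mu)$, define

$$
\begin{aligned}
I&=\int\frac{d^3k}{(2\pi)^3}\frac1{\epsilon_{\mathbf k}}=0.25273\ldots,& m^2&=\rho-4IT,\\
\delta&=\frac{\pi-3}{6}=0.02359\ldots,& \Delta&=(1+\delta)\rho-m^2 .
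\end{aligned}\tag{3}
$$

The symbols $o(\cdot)$ and $O(\cdot)$ refer to the limit

$$
f\to0,\qquad fL_z^2\to\infty,\qquad T,\eta\ \text{fixed}.\tag{4}
$$

The system is therefore many vortex spacings tall. The width $L\geq1/f$ is unrestricted, and may be sent to infinity first.

We use one known spectral result [13]. For each fixed $n=0,1,\ldots$, the $n$th group of $fL^2$ eigenvalues of $K_\perp$ in a layer, counted from below, lies at $(2n+1)B+o(B)$, uniformly in $L$. We call this group the $n$th Landau level and denote its lowest eigenvalue by $\Lambda_n$.

### C. Observables

Following Fisher, Barber, and Jasnow [14], we define the helicity modulus by a finite twist $0<\phi\leq\pi$:

$$
\Upsilon_z(\phi)=\frac{2[F(\phi)-F(0)]}{V\lambda},\qquad \lambda=2-2\cos\frac{\phi}{L_z}.\tag{5}
$$

Reference [8] measures $(L_z^2/V)F''(0)$. Up to a factor $1+o(1)$, Eq. (5) is the mean of $(L_z^2/V)F''(s)$ over $0<s<\phi$ with weight $2(\phi-s)/\phi^2$.

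The component currents are $j_{b,i}=\mathrm{Im}\,\psi^*_{\mathbf r,i}U_b\psi_{\mathbf r',i}$, and $j=j_1+j_2$. On each $xy$ plaquette we define the vorticities

$$
v_i=f+\frac{\operatorname{curl}j_i}{\pi\rho},\qquad v=\frac{v_1+v_2}{2}.\tag{6}
$$

For point vortices with $|\psi_i|^2=\rho/2$, $v_i$ agrees at long wavelengths with the winding-number density $n_i$ of Ref. [8]. An overbar denotes the average of one configuration over global SU(2) rotations, so $\overline{v_i}=v$.

On a torus, plain thermal averages are uniform by translation symmetry, even in a crystal. We therefore take the modulus before averaging:

$$
S[X]=\frac1\nu\sum_{\mathbf G}\left\langle\left|\frac1{fV}\sum_{\mathbf r}X_{\mathbf r}e^{-i\mathbf G\cdot\mathbf r}\right|\right\rangle .\tag{7}
$$

The sum covers any shell of $\nu$ distinct allowed in-plane wave vectors, closed under $\mathbf G\to-\mathbf G$, with $G^2/B\to\sigma\in(0,\infty)$. A perfect lattice of point vortices has $S=1$ on each reciprocal shell. The first shell has $(\nu,\sigma)=(6,4\pi/\sqrt3)$ for a hexagonal lattice and $(4,2\pi)$ for a square one.

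## III. Details of the method

The first inequality holds for any gauge field $A'$, with Laplacian $K'$, any operator $0\leq C<K'$, and any real $t_{\mathbf r}$:

$$
T\ln\int\frac{\mathcal D\Psi}{Z_0}\,e^{-\beta H_{A'}+\frac\beta2(\Psi,C\Psi)+\beta\sum t_{\mathbf r}|\Psi_{\mathbf r}|^2}
\leq\sum_{\mathbf r}g(t_{\mathbf r})-2T\,\mathrm{Tr}\ln\left(1-K'^{-1}C\right).\tag{8}
$$

The second compares the twisted and untwisted rotating systems. For $0\leq C<K_z$,

$$
T\ln\left\langle e^{\frac\beta2(\Psi,C\Psi)}\right\rangle_\phi\leq F(\phi)-F(0)-2T\,\mathrm{Tr}\ln\left(1-K_z^{-1}C\right).\tag{9}
$$

Both are proved in Appendix A. The third, proved in Appendix B, bounds the cost of rotation:

$$
F(\phi)-F_0\leq\tfrac12(1+\delta)\rho BV+o(fV).\tag{10}
$$

SU(2) symmetry enters here. Singular vortices would cost an extra factor $\ln(1/f)$. The right side of Eq. (10) exceeds the lowest-Landau-level energy $\rho BV/2$ by only 2.4%.

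We use Eqs. (8) and (10) together. Suppose $K'\geq cf$ for a fixed $c>0$. Let $0\leq C\leq K'$ and $C\leq W$, where $W_{\mathbf r}=O(f)$ is a multiplication operator. For fixed $0<\varepsilon<1$, Appendix A shows that

$$
-\mathrm{Tr}\ln\left[1-(1-\varepsilon)K'^{-1}C\right]\leq(1-\varepsilon)I\sum_{\mathbf r}W_{\mathbf r}+o(fV).\tag{11}
$$

Apply Eq. (8) to $(1-\varepsilon)C$, with $t_{\mathbf r}=u_{\mathbf r}-(1-\varepsilon)W_{\mathbf r}/2$ and any $u_{\mathbf r}=O(f)$. Adding Eq. (10) gives

$$
\begin{aligned}
T\ln\int\frac{\mathcal D\Psi}{Z(\phi)}\,&e^{-\beta H_{A'}+\frac\beta2(1-\varepsilon)(\Psi,(C-W)\Psi)+\beta\sum u_{\mathbf r}|\Psi_{\mathbf r}|^2}\\
&\leq\frac{1+\delta}2\rho BV-\frac{1-\varepsilon}2m^2\sum_{\mathbf r}W_{\mathbf r}+\rho\sum_{\mathbf r}u_{\mathbf r}+o(fV).
\end{aligned}\tag{12}
$$

## IV. Results

### A. Stiffness along the rotation axis

Let $P$ project on the same $R$ transverse modes in every layer, and let $\rho_P=\langle(\Psi,P\Psi)\rangle_\phi/V$. We first show that a large $\rho_P$ forces a positive stiffness.

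The eigenvalues of $K_z$ are $\lambda_n=2-2\cos[(2\pi n-\phi)/L_z]\geq\lambda$, and they satisfy

$$
\sum_{n=0}^{L_z-1}\frac1{\lambda_n}=\frac{L_z^2}{4\sin^2(\phi/2)} .
$$

Put $C=(1-\varepsilon)\lambda P$ in Eq. (9). Apply Jensen's inequality on the left. On the right, use $-\ln[1-(1-\varepsilon)y]\leq y\ln(1/\varepsilon)$ for $y=\lambda/\lambda_n\leq1$. This gives

$$
\Upsilon_z(\phi)\geq(1-\varepsilon)\rho_P-\frac{TRL_z}{L^2\sin^2(\phi/2)}\ln\frac1\varepsilon ,\tag{13}
$$

which holds at every size and every $f$.

Now let $P$ project on the lowest $p$ Landau levels, so that $R=pfL^2$. In Eq. (12) choose $A'=A$, $u=0$, $W=\Lambda_p$, and $C=\Lambda_0P+\Lambda_p(1-P)$. Then $C-W=-(\Lambda_p-\Lambda_0)P$, and Jensen's inequality yields

$$
(1-\varepsilon)(\Lambda_p-\Lambda_0)\rho_P\geq(1-\varepsilon)m^2\Lambda_p-(1+\delta)\rho B-o(f).
$$

Since $\varepsilon$ is arbitrary,

$$
\liminf\rho_P\geq\rho_p\equiv m^2-\frac{\Delta}{2p}.\tag{14}
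$$

We insert this in Eq. (13) and optimize $\varepsilon$ there, which gives our first main result.

*Let $fL_z\to\kappa<\infty$ in the limit (4), and put $\tau_p=pT\kappa/\sin^2(\phi/2)$. For every integer $p\geq1$ with $\rho_p>\tau_p$,*

$$
\liminf\Upsilon_z(\phi)\geq\rho_p-\tau_p-\tau_p\ln\frac{\rho_p}{\tau_p}>0 .\tag{15}
$$

For $\kappa=0$ the bound reads $\rho_p$. With $p=1$ and $\phi=\pi$, the stiffness is positive whenever

$$
(\kappa+1.517)\,T<0.988\,\rho .\tag{16}
$$

The geometry $L=L_z=1/f$ of Ref. [8] has $\kappa=1$, and is covered for $T<0.39\rho$. Widening the system does not weaken the bound. For any $\kappa$ and $\phi$, the choice $p\sim T^{-1/2}$ makes the bound approach the full density $\rho$ as $T\to0$.

For $\kappa=0$ we may let $p\to\infty$, and obtain $\liminf\Upsilon_z(\phi)\geq m^2$ for every twist. At $\eta=\infty$ this covers $T<0.989$. That is 92% of the ordered range of the nonrotating O(4) model, whose measured $T_c$ is $1.068$ [15].

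### B. Coherence in an arbitrarily tall system

Equation (14) puts no upper limit on $L_z$, so it also controls bulk correlations. Set $\phi=0$ and let $\Psi^{(z)}$ be the field in layer $z$. For a unit vector $e$ of the layer space, Eq. (A2) gives

$$
\left\langle\left[\mathrm{Re}\,(e,\Psi^{(z)}-\Psi^{(0)})\right]^2\right\rangle\leq Tz .
$$

Summing over the $4R$ real directions in the range of $P$ shows that $\langle(\Psi^{(0)},P\Psi^{(z)})\rangle\geq L^2\rho_P-2RTz$. The contribution of $1-P$ is nonnegative, because the transfer matrix along $z$ is a positive operator. By translation invariance,

$$
\left\langle\Psi^\dagger_{\mathbf r}\Psi_{\mathbf r+z\hat{\mathbf z}}\right\rangle\geq\rho_p-2pTfz-o(1).\tag{17}
$$

Whenever $m^2>0$, coherence thus extends over a length at least of order $1/(fT)$, even for $L,L_z\to\infty$ at fixed small $f$. This far exceeds the vortex spacing $f^{-1/2}$. It has the scaling of Nelson's entanglement length [1].

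### C. Suppression of the vortex lattice

Equation (10) leaves little free energy for a modulated current. Appendix C turns this observation into our second main result.

*In the limit (4), with no upper restriction on $L$ or $L_z$, every shell satisfies*

$$
\limsup S[\overline{v_i}]\leq\frac1{2\nu}+\frac{\sigma\Delta}{2\rho}.\tag{18}
$$

For the first reciprocal shells this becomes

$$
\limsup S[\overline{v_i}]\leq\begin{cases}0.169+3.67\,T/\rho&\text{hexagonal},\\ 0.200+3.18\,T/\rho&\text{square}.\end{cases}\tag{19}
$$

As $T\to0$, the squared amplitudes are at most 3% and 4% of those of a point-vortex lattice. For example, at $\eta=\infty$, $\kappa=1$, and $T=0.02$, the limiting stiffness is at least $0.86$ and the hexagonal amplitude is below $0.25$.

The suppression does not come from drift of the pattern, since $S$ is insensitive to translations. The proof also survives an SU(2)-invariant pinning energy of size $o(fV)$. With such pinning, $\langle v_i\rangle=\langle v\rangle$ may be nonuniform, and Eq. (18) bounds its Fourier amplitudes.

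An energy argument of this kind cannot remove the residual amplitude. On the shell $(\nu,\sigma)=(4,4\pi)$, the texture of Appendix B has amplitude $\pi/\sinh\pi\approx0.272$. The right side of Eq. (18) tends to $0.273$ there as $T\to0$.

### D. Individual components

Three further statements are proved in Appendix D.

First, the orientation average becomes automatic in a wide system. Let $X$ be $v_i$, $n_i$, or $|\psi_i|^2$. At fixed $f$, $L_z$, and $T>0$,

$$
\lim_{L\to\infty}S[X-\overline X]=0.\tag{20}
$$

If $L\to\infty$ is taken first, Eqs. (18) and (19) therefore hold for $S[v_1]$ and $S[v_2]$ themselves, together with the stiffness bound (15).

Second, the orientation-averaged densities have vanishing contrast. In the limit (4), uniformly in $\mathbf G\neq0$,

$$
\left\langle\left|\frac1V\sum_{\mathbf r}\overline{|\psi_{\mathbf r,i}|^2}\,e^{-i\mathbf G\cdot\mathbf r}\right|\right\rangle\to0 .\tag{21}
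$$

Third, at $\eta=\infty$ the winding numbers obey

$$
S[\overline{n_i}]=S[v]+O\!\left(\frac{T+f}{\sqrt f}\right).\tag{22}
$$

For $\eta=\infty$ the estimates leading to Eqs. (15), (18), and (22) are uniform for bounded $T$. Hence Eq. (18) also holds for $\overline{n_i}$ when $T=o(\sqrt f)$.

## V. Experimental considerations

The lattice spacing cancels from the combination $\kappa T/\rho$ in Eq. (16). In physical units this combination is the height of the cloud divided by

$$
\ell_z=\frac{\hbar^2n}{Mk_BT\,n_v},\qquad n_v=\frac{M\Omega}{\pi\hbar},
$$

where $n$ is the particle density, $M$ the atomic mass, and $\Omega$ the rotation rate.

Rotating binary condensates of $^{87}$Rb lie close to the SU(2) point [8,16]. For $n=10^{13}\,\mathrm{cm}^{-3}$, $T=20$ nK, and $\Omega=2\pi\times7$ Hz, one finds $\ell_z\approx150\,\mu$m. This is only an estimate, since the model is classical and has no trap.

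Well below this height, axial stiffness is guaranteed whatever the vortex arrangement. To establish a bulk superfluid vortex liquid, an experiment or simulation would need heights well above $\ell_z$.

## VI. Conclusions

We have proved that the rotating SU(2) condensate is stiff along its axis up to heights of order $\rho/(fT)$, for any width. At low temperature it retains at most a small fraction of the Bragg weight of a vortex lattice, once the spin orientation is averaged or the width is infinite. This turns the coexistence observed in Ref. [8] into explicit inequalities for systems of diverging size, and extends it to arbitrarily low temperature.

The results have definite limits. They are asymptotic in $f$ and use a finite twist. At $\kappa=1$ they do not reach the temperature $\beta=0.94$ studied in Ref. [8], and Eq. (19) is informative only for $T\lesssim0.2\rho$. They do not exclude a weakly modulated crystal of spin textures. Whether the stiffness survives $L_z\to\infty$ at fixed $f$ is not decided here.

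## Appendix A: Gaussian domination with a gauge field

Write $e^{-\beta H}$, including the $t$ term, as $e^{-\beta(\Psi,K\Psi)/2}$ times on-site weights. Let $d\mu_t$ be the on-site weight divided by $Z_0(t)^{1/V}$. For arbitrary phases $U_b$ and vectors $h_b\in\mathbb C^2$, we claim that

$$
\mathcal Z\equiv\int\prod_{\mathbf r}d\mu_{t_{\mathbf r}}(\Psi_{\mathbf r})\,\exp\Big(-\frac\beta2\sum_b|D_b\Psi-h_b|^2\Big)\leq1.\tag{A1}
$$

We follow the maximizer argument of Ref. [10]. Cut the torus in half by two planes that bisect bonds. Each crossing factor is a Gaussian in the difference between a left variable and a right variable, and has a positive Fourier transform. The Cauchy-Schwarz inequality then gives $\mathcal Z^2\leq\mathcal Z_L\mathcal Z_R$.

Here $\mathcal Z_L$ and $\mathcal Z_R$ contain one half and its mirror image. Their crossing bonds have $U=1$ and $h=0$, because

$$
|(U\Psi-h)-(U\Psi'-h)|=|\Psi-\Psi'| .
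$$

Call a bond trivial if $U_b=1$, $h_b=0$, and $t_{\mathbf r}=t_{\mathbf r'}$. Repeated reflections generate a finite family of data. Among the maximizers of $\mathcal Z$ in this family, choose one with the most trivial bonds. If a nontrivial bond remained, a cut through it would produce two maximizers, one with more trivial bonds. So all bonds are trivial and the maximum is 1. This proves Eq. (A1).

Now put $h=DK'^{-1}C^{1/2}\xi$, so that $\mathrm{Re}(h,D\Psi)=\mathrm{Re}(\xi,C^{1/2}\Psi)$. Multiply Eq. (A1) by $e^{\beta\|h\|^2/2}$ and average over $\xi\in\mathbb C^{2V}$ with normalized weight $e^{-\beta\|\xi\|^2/2}$. The left side acquires the factor $e^{\beta(\Psi,C\Psi)/2}$. The right side becomes $\det(1-K'^{-1}C)^{-2}$. This is Eq. (8).

The same argument works with cuts normal to $z$ only. Each layer, with its in-plane couplings, is then treated as one site. All layers are identical, so for $h$ supported on $z$ bonds,

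$$
\int\mathcal D\Psi\,e^{-\beta H_A+\beta\,\mathrm{Re}(h,D_z\Psi)}\leq Z(0)\,e^{\beta\|h\|^2/2}.\tag{A2}
$$

Gaussian averaging gives Eq. (9). At $\phi=0$, the second order in $h$ gives $\langle[\mathrm{Re}(h,D_z\Psi)]^2\rangle\leq T\|h\|^2$. Section IV B uses this with $h=e$ on $z$ consecutive layers of bonds.

To prove Eq. (11), use $-\ln(1-x)\leq x+x^2/2\varepsilon$ for $0\leq x\leq1-\varepsilon$. The left side of Eq. (11) is then at most

$$
(1-\varepsilon)\sum_{\mathbf r}W_{\mathbf r}K'^{-1}(\mathbf r,\mathbf r)+O(f^2)\,\mathrm{Tr}\,K'^{-2}.
$$

Since $K'\geq cf$, there is a constant $c'$ such that

$$
K'^{-1}\leq(K'+f)^{-1}+c'f(K'+f)^{-2},\qquad K'^{-2}\leq c'(K'+f)^{-2}.
$$

In the hopping expansion of these resolvents, the gauge field only attaches phases to positive terms. Their diagonal elements are therefore bounded by the zero-field values

$$
\frac1V\sum_{\mathbf k}\frac1{\epsilon_{\mathbf k}+f}=I+o(1),\qquad\frac1V\sum_{\mathbf k}\frac1{(\epsilon_{\mathbf k}+f)^2}=O(f^{-1/2}).
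$$

These estimates hold because all sides are much longer than $f^{-1/2}$. Equation (11) follows.

Finally, let $\Sigma$ be the sum of the six neighbors of a site in the nonrotating model. Integration by parts along the vector field $\Psi/|\Psi|^2$ gives

$$
4\eta\left(\langle|\Psi|^2\rangle-1\right)=2T\langle|\Psi|^{-2}\rangle+\left\langle\mathrm{Re}\,\Psi^\dagger\Sigma/|\Psi|^2\right\rangle .
$$

The last term is nonnegative at fixed $\Sigma$ and $|\Psi|$. Hence $\rho\geq1$.

## Appendix B: Free energy of rotation

Identify $\Psi$ with the quaternion $\psi_1+\psi_2\mathsf j$, and denote quaternion conjugation by a star. Multiplication by $U_b$ is then left multiplication.

For any field of unit quaternions $q_{\mathbf r}$, the substitution $\Psi_{\mathbf r}=q_{\mathbf r}\Phi_{\mathbf r}$ preserves the measure and the potential. The hopping term becomes $-\mathrm{Re}(q^*_{\mathbf r}U_bq_{\mathbf r'}\Phi_{\mathbf r'}\Phi^*_{\mathbf r})$.

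The nonrotating ensemble is invariant under global left multiplication. So $\langle\Phi_{\mathbf r'}\Phi_{\mathbf r}^*\rangle_0$ commutes with all quaternions and is real. It is at most $\langle|\Phi|^2\rangle_0=\rho+o(1)$. Jensen's inequality now gives

$$
F(\phi)-F_0\leq\tfrac12[\rho+o(1)]\sum_b|D_bq|^2.\tag{B1}
$$

We build a $z$-independent $q$ from two interlaced Abrikosov functions, of the kind used in Refs. [4,17]. To fit them on the torus, let $N_v=fL^2$, $a=\lceil\sqrt{N_v}\rceil$, and $k=\lfloor\sqrt{a^2-N_v}\rfloor$. The integer matrix

$$
\begin{pmatrix}a+k&1\\ a^2-k^2-N_v&a-k\end{pmatrix}
$$

has determinant $N_v$, and differs from $\sqrt{N_v}$ times the identity by $O(N_v^{1/4})$. The torus therefore carries an asymptotically square lattice with one flux quantum per cell.

Let $\theta_1$ be the continuum lowest-Landau-level function on the torus whose zeros form a translate of this lattice. Let $\theta_2$ be its magnetic translate by the integer vector nearest to half a cell diagonal. Integer translations preserve the boundary conditions because $fL$ is an integer. Set

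$$
\varrho=|\theta_1|^2+|\theta_2|^2,\qquad q=(\theta_1,\theta_2)/\sqrt\varrho .
$$

With a suitable origin, $|\theta_1|^2$ has Fourier coefficients proportional to $(-1)^{kl}e^{-G^2/4B}$, where $k,l$ label the reciprocal vector. The half-diagonal shift cancels the terms with $k+l$ odd. In cell coordinates $(X,Y)$, $\varrho$ thus converges with its derivatives to a multiple of

$$
\vartheta(X+Y)\,\vartheta(X-Y),\qquad\vartheta(u)=\sum_{k\in\mathbb Z}(-1)^ke^{-\pi k^2+2\pi iku}>0.
$$

The continuum equation $(D_x+iD_y)\theta_i=0$ implies $|(D_x+iD_y)q|^2=\frac14|\nabla\ln\varrho|^2$. Integration by parts gives

$$
\int|Dq|^2\,d^2r=\int\left(B+\tfrac14|\nabla\ln\varrho|^2\right)d^2r.\tag{B2}
$$

We now use the classical identities

$$
(\ln\vartheta)'(u)=2\pi\sum_{k\geq1}\frac{\sin2\pi ku}{\sinh\pi k},\qquad\sum_{k\geq1}\frac1{\sinh^2\pi k}=\frac16-\frac1{2\pi}.
$$

The spatial mean of $\frac14|\nabla\ln\varrho|^2$ is then $2\pi^2f\sum_k\sinh^{-2}\pi k=\delta B$, up to $o(f)$.

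Sample $q$ at the lattice sites. On an in-plane bond, $|D_bq|^2\leq\int_b|D_\mu q|^2$. The integrand varies on the scale $f^{-1/2}$, so the sum over one layer is at most $(1+\delta)BL^2[1+o(1)]$. Each $z$ bond contributes $\lambda=o(f)$. Equation (B1) now gives Eq. (10).

This texture has $\operatorname{curl}j=\frac12\nabla^2\ln\varrho$, which yields the amplitude $\pi/\sinh\pi$ quoted in Sec. IV C.

## Appendix C: Bound on the structure factor

### 1. A lattice Bogomolny inequality

We need a lattice version of the continuum bound of Ref. [18]. Consider a gauge field $A'$ whose $xy$ plaquettes have fluxes $0<B_\square\leq2B$, and put $\gamma=1-B$. For small $B$,

$$
\frac12\sum_{b\in\square}|D_b\Psi|^2-\gamma\,(\operatorname{curl}j)_\square\geq\gamma\sin\frac{B_\square}4\sum_{\mathbf r\in\square}|\Psi_{\mathbf r}|^2,\tag{C1}
$$

where $D$ and $j$ are computed with $A'$.

To see this, distribute the flux equally over the four bonds. The quadratic form on the left has eigenvalues $1-\cos k-\gamma\sin k$, with $k=\pi n/2-B_\square/4$. For $n=0$ this is at least $\gamma\sin(B_\square/4)$. For $n=1$ it is at least $1-\gamma-B_\square/4\geq B_\square/4$. For $n=2,3$ it exceeds 1.

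Sum Eq. (C1) over plaquettes. The curls cancel and each bond occurs twice, so

$$
K'\geq K'_\perp\geq W,\qquad W_{\mathbf r}=\gamma\sum_{\square\ni\mathbf r}\sin\frac{B_\square}{4}.\tag{C2}
$$

### 2. A source for the current

Fix $0<s<1$ and phases $\zeta_{\mathbf G}$ with $\zeta_{-\mathbf G}=\zeta_{\mathbf G}^*$. On $xy$ plaquettes define

$$
\chi=\frac{sB}{\nu}\sum_{\mathbf G}\frac{\zeta_{\mathbf G}}{\epsilon_{\mathbf G}}e^{-i\mathbf G\cdot\mathbf r}.
$$

For an in-plane bond, let $a_b$ be the value of $\chi$ on its left minus the value on its right. Then $a_b=O(\sqrt f)$, $|\operatorname{curl}a|\leq sB$, and

$$
\sum_ba_b^2=\frac{s^2BV}{\nu\sigma}[1+o(1)],\qquad
\sum_ba_bj_b=\frac{s\rho B^2V}{\nu}\sum_{\mathbf G}\frac{\zeta_{\mathbf G}\hat v_{\mathbf G}}{\epsilon_{\mathbf G}},\tag{C3}
$$

where $\hat v_{\mathbf G}=(fV)^{-1}\sum v\,e^{-i\mathbf G\cdot\mathbf r}$.

The source can be absorbed in the gauge field. With $w=\Psi^\dagger_{\mathbf r}U_b\Psi_{\mathbf r'}$ and $\alpha_b=\arctan a_b$,

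$$
\mathrm{Re}\,w+a_b\,\mathrm{Im}\,w=\sqrt{1+a_b^2}\,\mathrm{Re}(we^{-i\alpha_b})
\leq\mathrm{Re}(we^{-i\alpha_b})+\frac{a_b^2}4\left(|\Psi_{\mathbf r}|^2+|\Psi_{\mathbf r'}|^2\right).
$$

Hence $-H_A+\sum a_bj_b\leq-H_{A'}+\sum u_{\mathbf r}|\Psi_{\mathbf r}|^2$, with $A'=A+\alpha$ and $u_{\mathbf r}=\frac14\sum_{b\ni\mathbf r}a_b^2$.

The fluxes of $A'$ are $B+\operatorname{curl}a+O(f^{3/2})$. They lie between $cf$ and $2B$ for some $c>0$, and their mean is $B$. Equation (C2) therefore applies, with $\sum W_{\mathbf r}=BV[1+o(1)]$. Setting $C=W$ in Eq. (12), and letting $\varepsilon\to0$ after the limit (4), gives

$$
T\ln\left\langle e^{\beta\sum a_bj_b}\right\rangle\leq\frac{BV}2\left(\Delta+\frac{\rho s^2}{\nu\sigma}\right)+o(fV).\tag{C4}
$$

Now restrict the $\zeta_{\mathbf G}$ to $k$th roots of unity. The exponential of the largest source term is at most the sum of the exponentials over these choices. By Jensen's inequality, $\langle\max_\zeta\sum a_bj_b\rangle$ obeys the bound (C4), with an additional term $T\nu\ln k=o(fV)$.

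By Eq. (C3), this mean is at least $[1-o(1)]\cos(\pi/k)\,s\rho BV\,S[v]/\sigma$. Taking the limit (4) and then $k\to\infty$, we find

$$
\limsup S[v]\leq\frac{s}{2\nu}+\frac{\sigma\Delta}{2\rho s}.
$$

Letting $s\to1$ proves Eq. (18). A pinning energy bounded by $o(fV)$ changes Eq. (C4) only by $o(fV)$.

## Appendix D: Averages over spin orientation

### 1. Infinite width

We use the relative-entropy form of the Mermin-Wagner argument [19]. Put $Y=X-\overline X$, and take $\mathbf r$ and $\mathbf r'$ at lateral distance $d$. Choose a $z$-independent logarithmic cutoff $\chi$, equal to 1 near $\mathbf r$ and 0 near $\mathbf r'$. It satisfies $\sum|\nabla\chi|^2=O(1/\ln d)$ per layer.

Rotate each spinor by $\exp(i\alpha\chi\,\hat{\mathbf n}\cdot\boldsymbol\sigma)$, with $0\leq\alpha\leq\pi$. The relative entropy of the rotated ensemble is $\beta$ times the mean change of energy. Terms containing a Pauli matrix average to zero by SU(2) invariance. What remains is

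$$
\beta\sum_b\left\langle\mathrm{Re}\,\Psi^\dagger U_b\Psi\right\rangle[1-\cos(\alpha\nabla_b\chi)]=O(\beta L_z/\ln d).
$$

By Pinsker's inequality, the total variation distance between the two ensembles vanishes as $d\to\infty$.

All moments of $|\Psi|$ are bounded uniformly in $L$. For finite $\eta$ this follows from integration by parts, translation invariance, and Hölder's inequality, which give

$$
4\eta\langle|\Psi|^{2k+4}\rangle\leq(4\eta+6)\langle|\Psi|^{2k+2}\rangle+(2k+4)T\langle|\Psi|^{2k}\rangle .
$$

The rotation therefore changes $\langle Y_{\mathbf r}Y_{\mathbf r'}\rangle$ by an amount that vanishes as $d\to\infty$. The rotated correlation averages to zero over SU(2), because only $Y_{\mathbf r}$ is rotated. Thus $\langle Y_{\mathbf r}Y_{\mathbf r'}\rangle\to0$. The mean square of $V^{-1}\sum Ye^{-i\mathbf G\cdot\mathbf r}$ then vanishes as $L\to\infty$, which proves Eq. (20).

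### 2. Densities

Use Eq. (8) with $C=0$ and $t_{\mathbf r}=\sqrt f\,\mathrm{Re}(\zeta e^{-i\mathbf G\cdot\mathbf r})$, where $\zeta=\pm1,\pm i$. Since $\sum t_{\mathbf r}=0$, we have $\sum g(t_{\mathbf r})=o(\sqrt f\,V)$. Together with Eq. (10),

$$
T\ln\left\langle e^{\beta\sum t_{\mathbf r}|\Psi_{\mathbf r}|^2}\right\rangle\leq o(\sqrt f\,V).
$$

Maximize over $\zeta$ as in Appendix C. Since $\overline{|\psi_i|^2}=|\Psi|^2/2$, this proves Eq. (21).

### 3. Winding numbers

Let $|\Psi|=1$. The winding number is defined by $2\pi n_i=B+\operatorname{curl}\,\mathrm{Arg}(\psi^*_{\mathbf r,i}U_b\psi_{\mathbf r',i})$. After a random global rotation, $\psi_i=e^\dagger\Psi$ with $e$ a uniformly distributed unit spinor.

Along the segment $\Psi(s)=(1-s)\Psi_{\mathbf r}+sU_b\Psi_{\mathbf r'}$, the principal argument equals $\int_0^1\mathrm{Im}(e^\dagger\dot\Psi/e^\dagger\Psi)\,ds$. The part of $\dot\Psi$ orthogonal to $\Psi$ enters with a uniform random phase and averages to zero. The averaged argument is therefore

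$$
\tilde j_b=\int_0^1\frac{\mathrm{Im}\,\Psi^\dagger\dot\Psi}{|\Psi|^2}\,ds=j_b\frac{\Theta_b}{\sin\Theta_b},\qquad\cos\Theta_b=\mathrm{Re}\,\Psi_{\mathbf r}^\dagger U_b\Psi_{\mathbf r'} .
$$

Thus $\overline{n_i}=f+\operatorname{curl}\tilde j/2\pi$, a lattice form of the Mermin-Ho relation [20].

Since $|j_b|\leq\sin\Theta_b$, we have $|\tilde j_b-j_b|\leq\Theta_b-\sin\Theta_b\leq|D_b\Psi|^2$. Equation (8) with $C=K/2$ and $t=0$, combined with Eq. (10), gives

$$
\sum_b\langle|D_b\Psi|^2\rangle\leq[8T\ln2+O(f)]V .
$$

In Fourier space the curl supplies a factor $O(|\mathbf G|)=O(\sqrt f)$. Dividing by $fV$ proves Eq. (22).
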